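\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=13cm,textheight=21cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\Top}{\mathbf{T}}
\newcommand{\Qop}{\mathbf{Q}}
\newcommand{\Iop}{\mathbf{I}}
\newcommand{\Lamop}{\mathbf{\Lambda}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
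\numberwithin{equation}{subsection}

\title[Green's formula and planar orthogonal polynomials]
{Green's formula and the asymptotics of\\ hard edge planar orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05, 41A60}
\keywords{Planar orthogonal polynomial, asymptotic expansion, hard edge,
Green's formula, Faber polynomial}

\begin{document}

\begin{abstract}
Hedenmalm and Wennman proved that the orthogonal polynomials for a fixed
real-analytic weight on an analytic Jordan domain have a complete asymptotic
expansion in inverse powers of the degree. We give a short and elementary
proof. The sum of the correction terms telescopes to an exact derivative, and
one application of Green's formula then yields approximate orthogonality. No
foliation flow, Laplace expansion or $\bar\partial$-estimate is needed. The same
argument shows that the expansion is valid on a fixed neighborhood of the closed
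exterior domain, and that the error becomes exponentially small when the number
of terms is a suitable multiple of the degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Orthogonal polynomials for a weighted area measure}
Let $\scrD\subset\C$ be a bounded domain whose boundary is a real-analytic
Jordan curve. Let $\omega\ge0$ be continuous on $\scrD$, and assume that
$\log\omega$ has a real-analytic extension to a neighborhood of $\partial\scrD$.
The weight is then bounded, and it is bounded away from zero near the boundary,
although it may vanish further inside. With
$\mathrm{dA}=\pi^{-1}\mathrm{d}x\,\mathrm{d}y$, we put
\[
\langle p,q\rangle_\omega=\int_\scrD p\,\bar q\,\omega\dA,
\qquad \norm{q}_\omega^2=\langle q,q\rangle_\omega .
\]
Write $\Pol_N$ for the polynomials of degree at most $N$. The \emph{monic
orthogonal polynomial} $\pi_N=z^N+\cdots$ is determined by the requirement
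$\pi_N\perp\Pol_{N-1}$, and $P_N=\pi_N/\norm{\pi_N}_\omega$ is its normalized
version. Our subject is the behavior of $\pi_N$ for large $N$.

\subsection{The asymptotic expansion}
Let $\varphi$ map $\C\setminus\overline\scrD$ conformally onto $\{|w|>1\}$, with
$\varphi(\infty)=\infty$ and $\varphi'(\infty)>0$, and put $\psi=\varphi^{-1}$.
The \emph{Szeg\H{o} function} $V$ is the bounded holomorphic function on
$\C\setminus\overline\scrD$ with $2\Re V=-\log\omega$ on $\partial\scrD$ and
$V(\infty)$ real. Since the data are real-analytic, $V$ continues
holomorphically and $\varphi$ univalently across $\partial\scrD$. We set
\[
C_N=\varphi'(\infty)^{-N-1}\e^{-V(\infty)}
=\operatorname{cap}(\scrD)^{N+1}
\exp\Big(\frac12\int_\T\log(\omega\circ\psi)\ds\Big),
\]
where $\sigma$ is normalized arc length on the unit circle $\T$.

\begin{thm}[Pointwise expansion]\label{thm:main}
There are an open set $\calU\supset\C\setminus\scrD$ and bounded holomorphic
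functions $B_0,B_1,\ldots$ on $\calU$, with $B_0\equiv1$ and $B_j(\infty)=0$ for
$j\ge1$, such that for every integer $\varkappa\ge0$,
\[
\pi_N(z)=C_N\varphi'(z)\varphi(z)^N\e^{V(z)}
\Big(\sum_{j=0}^{\varkappa}N^{-j}B_j(z)+\Ordo(N^{-\varkappa-1})\Big)
\]
as $N\to\infty$, uniformly for $z\in\calU$. In particular, for each $A>0$ this
holds uniformly where
$\operatorname{dist}(z,\C\setminus\scrD)\le AN^{-1}\log N$.
\end{thm}

The last sentence is the main theorem of Hedenmalm and Wennman
\cite[Theorem~1.2.1]{HW-hard}. Our purpose is to give a simple proof of it. The
fixed neighborhood $\calU$ is a by-product of that proof.

\subsection{The coefficients in closed form}\label{ss:coeff}
The modified weight
\[
\Omega=\e^{2\Re V\circ\psi}\,\omega\circ\psi
\]
is positive and real-analytic near $\T$, and $\Omega=1$ on $\T$. As in
\cite{HW-hard}, we let two operators act on functions $u$ which are real-analytic
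near $\T$:
\[
\Top u=\Omega^{-1}(w\partial+\Iop)(\Omega u),\qquad
\Qop u(w)=\sum_{k<0}\hat u(k)\,w^k .
\]
Here $\partial=\partial/\partial w$ is the Wirtinger derivative, and $\hat u(k)$
are the Fourier coefficients of $u|_\T$. Starting from $X_0=U_0=1$, define
\begin{equation}\label{eq:rec}
X_j=\Qop\Top U_{j-1},\qquad U_j=X_j-\Top U_{j-1},\qquad j\ge1.
\end{equation}
Thus $U_j=[(\Qop-\Iop)\Top]^j1$ and $X_j=\Qop\Top[(\Qop-\Iop)\Top]^{j-1}1$.

\begin{thm}[Coefficients and exponential accuracy]\label{thm:exp}
Theorem~\ref{thm:main} holds with $B_j=X_j\circ\varphi$. Moreover, there is a
constant $c>0$ such that, uniformly for $z\in\calU$,
\begin{equation}\label{eq:exp}
\pi_N(z)=C_N\varphi'(z)\varphi(z)^N\e^{V(z)}
\Big(\sum_{0\le j<\lfloor cN\rfloor}N^{-j}B_j(z)+\Ordo(\e^{-cN/2})\Big).
\end{equation}
\end{thm}

The formula for $B_j$ is that of \cite[Theorem~1.3.1]{HW-hard}. An estimate of
the type \eqref{eq:exp} was anticipated in \cite[Subsection~1.5]{HW-hard}. We
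have not found it in the literature for general fixed weights.

\begin{rem}
(a) Unwinding \eqref{eq:rec} gives $U_j=\sum_{l\le j}(-\Top)^{j-l}X_l$. The fact
that $U_j|_\T$ has no negative frequencies is therefore the $j$-th equation of
the Riemann--Hilbert hierarchy of \cite{HW-hard}. In our proof the values of $U_j$
off the circle matter as well.

(b) If $\omega\equiv1$, then $U_j=(-1)^j$ and $X_j=0$ for $j\ge1$, in agreement
with Carleman's formula \cite{Carleman}.
\end{rem}

\subsection{Historical remarks}\label{ss:history}
For constant weight, the asymptotics of $\pi_N$ goes back to Carleman
\cite{Carleman}, whose proof also rests on Green's formula. Korovkin
\cite{Korovkin} allowed certain analytic weights, and Suetin \cite{Suetin} found
the leading term for H\"older continuous ones. For a special class of weights on
the disk, Mi\~na-D\'iaz \cite{MD} obtained asymptotics which reach a fixed
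distance past the boundary.

The full expansion is due to Hedenmalm and Wennman \cite{HW-hard}. They prove
its existence by a nonlinear construction, the orthogonal foliation flow of
\cite{HW-Acta}, followed by H\"ormander's $\bar\partial$-estimate. The coefficients
are then identified in a separate step by Laplace's method. H\"ubner
\cite{Hubner} has adapted the flow to boundaries and weights of finite
smoothness, a setting which we do not consider.

For varying weights $\e^{-2mQ}$ on the whole plane, where there is no hard edge,
two alternatives to the flow are known. Hedenmalm \cite{H-soft} constructs an
approximate potential for the $\bar\partial$-problem of Its and Takhtajan
\cite{IT}, and in the recent addendum \cite{H-add} he reaches an exponentially
small error. Giandinoto and Wennman \cite{GW} work instead with approximate
resolutions of the identity.

We borrow several ideas from these works. The operators $\Top$ and $\Qop$, the
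formula for $X_j$, and the change of variables $\Lamop_N$ below come from
\cite{HW-hard}. Proving orthogonality by exhibiting a potential is the
viewpoint of \cite{IT,H-soft}. Bounding a Neumann series in a scale of spaces of
analytic functions, and cutting it off at an index proportional to the degree,
is a standard device which is used in just this way in \cite{H-add}. The passage
to polynomials by Faber's method is classical, and it appears in the present
context in \cite{Hubner}. Our contribution is the observation that at a hard
edge the recursion \eqref{eq:rec} already contains the potential, so that the
formula for the coefficients can be made to prove the expansion. None of the
results just cited is used in the proofs.

\subsection{Outline of the proof}
In the variable $w=\varphi(z)$, the task is to find $f$, holomorphic in the
exterior disk with $f(\infty)=1$, such that
$\int f\bar h\,|w|^{2N}\Omega\dA$ is very small whenever $h$ is holomorphic there
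and $h(\infty)=0$. The integral is taken over an annulus inside $\T$. By the
product rule,
\begin{equation}\label{eq:key}
\partial\big(w\,|w|^{2N}\Omega\,u\,\bar h\big)
=(Nu+\Top u)\,\bar h\,|w|^{2N}\Omega .
\end{equation}
If $f=u+N^{-1}\Top u$, Green's formula thus reduces the integral to
$N^{-1}\int_\T u\bar h\ds$ and a negligible term from the inner circle. The
integral over $\T$ is zero when $u|_\T$ has no negative frequencies. By
\eqref{eq:rec}, the series $f=\sum N^{-j}X_j$ and $u=\sum N^{-j}U_j$ formally have
all these properties. We truncate them in Section~\ref{s:coeff}, and compare the
result with $\pi_N$ in Section~\ref{s:exist}. These two sections contain the
entire proof of Theorems~\ref{thm:main} and~\ref{thm:exp}.

\subsection{Notation}
For $r<1$ close to $1$, we write $\Gamma_r=\psi(\{|w|=r\})$, and $\scrD_r$ for the
domain inside $\Gamma_r$. So $\overline{\scrD}_r\subset\scrD$, and $\psi$ maps
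$\{|w|\ge r\}$ onto $\C\setminus\scrD_r$. The Hardy space $H^2$ consists of the
functions in $L^2(\T)$ without negative frequencies. Implied constants may depend
on $\scrD$, $\omega$ and fixed parameters such as $\varkappa$ and $r$, but never on
$N$ or on the test polynomial $q$. Results in \cite{HW-hard} are numbered as in
the arXiv version.

\section{Extensions and applications}

\subsection{Zeros}
The case $\varkappa=0$ of Theorem~\ref{thm:main} shows that $\pi_N$ has no zeros
in $\calU$ when $N$ is large. This gives the following statement, also
anticipated in \cite{HW-hard}.

\begin{cor}
There is a compact subset of $\scrD$ which contains all zeros of $\pi_N$ for all
sufficiently large $N$.
\end{cor}

\subsection{Norms and the expansion in \texorpdfstring{$L^2$}{L2}}
The functions $U_j$ also determine the norm of $\pi_N$. Put $b_j=\int_\T U_j\ds$,
so that $b_0=1$, and define $D_N>0$ by $P_N=N^{1/2}D_N\,\pi_N/C_N$. Fix a smooth
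function $\chi_0$ with $0\le\chi_0\le1$ which is supported in $\calU$ and equals $1$
near $\C\setminus\scrD$.

\begin{thm}\label{thm:L2}
The numbers $b_j$ are real, and for each integer $\varkappa\ge0$ we have
\begin{gather}
D_N^{-2}=NC_N^{-2}\norm{\pi_N}_\omega^2
=\sum_{j=0}^\varkappa N^{-j}b_j+\Ordo(N^{-\varkappa-1}),\label{eq:norm}\\
\Big\lVert P_N-\chi_0N^{1/2}D_N\,\varphi'\varphi^N\e^V
\sum_{j=0}^\varkappa N^{-j}B_j\Big\rVert_\omega
=\Ordo(N^{-\varkappa-1}).\label{eq:L2}
\end{gather}
\end{thm}

This recovers Remark~1.2.2 and Theorem~1.2.3 of \cite{HW-hard}, with the
normalizing factor $N^{1/2}$ included as in Section~3 of that paper. The proof is
in Section~\ref{s:L2}.

\section{The correction terms}\label{s:coeff}

\subsection{A scale of norms}\label{ss:scale}
Let $u$ be real-analytic near $\T$. Regard it as a holomorphic function of the
pair $(w,\bar w)$, and substitute $\bar w=\e^t/w$. The result is holomorphic in
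$(w,t)$ near $\T\times\{0\}$, so that
\[
u=\sum_{k\in\Z}\sum_{m\ge0}u_{k,m}\,w^kt^m,\qquad t=\log|w|^2 .
\]
By Cauchy's estimates, the norm
\[
\norm{u}_s=\sum_{k,m}|u_{k,m}|\,\e^{s|k|}s^m
\]
is finite for small $s>0$. It satisfies $\norm{uv}_s\le\norm{u}_s\norm{v}_s$. A
series with finite norm is bounded by $\norm{u}_s$ on the annulus
$\big|\log|w|^2\big|\le s$, and it may be differentiated termwise in the interior.

Our operators have a simple action on such series. Since $t=0$ on $\T$, the
operator $\Qop$ keeps the terms with $m=0$ and $k<0$, and deletes the others.
Hence $\Qop$ and $\Qop-\Iop$ are contractions for each of the norms. Moreover,
\begin{equation}\label{eq:T}
\Top(w^kt^m)=k\,w^kt^m+m\,w^kt^{m-1}+a\,w^kt^m,
\qquad a=1+w\partial\log\Omega .
\end{equation}

We now fix $\delta\in(0,1]$ so small that $\norm{a}_{2\delta}<\infty$, that $\psi$
is univalent and $V\circ\psi$ holomorphic for $|w|>\e^{-2\delta}$, and that
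$\log\Omega$ is real-analytic for $\e^{-2\delta}<|w|<\e^{2\delta}$. We put
\[
\rho=\e^{-\delta/2},\qquad \A=\{\rho\le|w|\le1\},\qquad
M=\frac{2+\norm{a}_{2\delta}}{\delta},\qquad c=\frac1{\e M}.
\]
Note that $c<\delta/2$, so that $\rho^N\le\e^{-cN}$.

\subsection{Growth of the coefficients}

\begin{lem}\label{lem:growth}
Let $j\ge1$. The function $U_j$ is smooth near $\A$, and $U_j|_\T\in H^2$. The
function $X_j$ is holomorphic near $\{|w|\ge\rho^2\}$ and vanishes at infinity.
Moreover,
\[
|U_j|,\ |\Top U_{j-1}|\le(Mj)^j\ \text{ on }\A,
\qquad |X_j|\le(Mj)^j\ \text{ on }\{|w|\ge\rho^2\}.
\]
\end{lem}

\begin{proof}
Suppose that $\delta\le s-\eta<s\le2\delta$. In view of \eqref{eq:T} and the
elementary inequalities $|k|\e^{-\eta|k|}\le1/\eta$ and
$m(s-\eta)^{m-1}\le s^m/\eta$, we have
\[
\norm{\Top u}_{s-\eta}\le\Big(\frac2\eta+\norm{a}_{2\delta}\Big)\norm{u}_s
\le\frac{M\delta}{\eta}\norm{u}_s .
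\]
Apply this $j$ times to $\Top U_{j-1}=\Top[(\Qop-\Iop)\Top]^{j-1}1$, starting from
$\norm{1}_{2\delta}=1$. Small steps $\eta$ show that $\norm{\Top U_{j-1}}_s$ is
finite for all $s<2\delta$, and the choice $\eta=\delta/j$ gives
$\norm{\Top U_{j-1}}_\delta\le(Mj)^j$. The same is then true of
$X_j=\Qop\Top U_{j-1}$ and $U_j=(\Qop-\Iop)\Top U_{j-1}$. The lemma follows, because
$X_j$ contains only the powers $w^k$ with $k<0$, while $U_j|_\T$ contains only
those with $k\ge0$.
\end{proof}

\subsection{Truncation}
For $N\ge1/c$, put $n=\lfloor cN\rfloor$ and
\[
f_N=\sum_{j=0}^{n-1}N^{-j}X_j,\qquad u_N=\sum_{j=0}^{n-1}N^{-j}U_j .
\]
As $Mj/N\le\e^{-1}$ for $j\le n$, Lemma~\ref{lem:growth} gives $|f_N|\le2$ on
$\{|w|\ge\rho^2\}$ and $|u_N|\le2$ on $\A$. Summing the relations
$U_j+\Top U_{j-1}=X_j$, we obtain
\begin{equation}\label{eq:tele}
u_N+N^{-1}\Top u_N=f_N+E_N,\qquad E_N=N^{-n}\Top U_{n-1},
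\end{equation}
where $|E_N|\le\e^{-n}=\Ordo(\e^{-cN})$ on $\A$. Finally, for fixed $\varkappa$ the
terms of $f_N$ and $u_N$ with $j>\varkappa$ contribute at most
\begin{equation}\label{eq:tail}
\sum_{\varkappa<j<n}\Big(\frac{Mj}{N}\Big)^j
\le N^{-\varkappa-1}\sum_{j>\varkappa}(Mj)^{\varkappa+1}\e^{\varkappa+1-j}
=\Ordo(N^{-\varkappa-1}).
\end{equation}

\section{Existence of the asymptotic expansion}\label{s:exist}

\subsection{A preliminary estimate}
Write $\Lamop_Nf=\varphi'\varphi^N\e^V(f\circ\varphi)$. A change of variables gives
\begin{equation}\label{eq:isom}
\int_{\scrD\setminus\scrD_\rho}\Lamop_Nf\;\overline{\Lamop_Nh}\;\omega\dA
=\int_\A f\,\bar h\,|w|^{2N}\Omega\dA .
\end{equation}
The factor $\varphi'\e^V$ is bounded and bounded away from zero on
$\C\setminus\scrD_{\rho^2}$. If $q\in\Pol_N$, then $h=\Lamop_N^{-1}q$ is holomorphic
near $\{|w|\ge\rho^2\}$ and at infinity, and $h(\infty)$ is $C_N$ times the
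coefficient of $z^N$ in $q$.

\begin{lem}\label{lem:point}
Fix $r\in[\rho,1)$. For $q\in\Pol_N$ we have
$\Lamop_N^{-1}q=\Ordo(r^{-N}\norm{q}_\omega)$, uniformly on $\{|w|\ge r\}$.
\end{lem}

\begin{proof}
The curve $\Gamma_r$ has a neighborhood in $\scrD$ on which $\omega$ is bounded away
from zero. The sub-mean value inequality on disks of a fixed radius gives
$q=\Ordo(\norm{q}_\omega)$ on $\Gamma_r$. This is the assertion for $|w|=r$, and the
maximum principle does the rest.
\end{proof}

\subsection{Passing to a polynomial}
Put $F_N=\Lamop_Nf_N$, and let $G_N$ be the polynomial part of the Laurent
expansion of $F_N$ at infinity. Since $f_N(\infty)=1$, the polynomial $C_NG_N$ is
monic of degree $N$.

\begin{lem}\label{lem:faber}
We have $G_N-F_N=\Ordo(\rho^N)$ on $\C\setminus\scrD_\rho$, and $G_N=\Ordo(\rho^N)$
on $\scrD_\rho$.
\end{lem}

\begin{proof}
The function $F_N-G_N$ vanishes at infinity and $G_N$ is entire, so by Cauchy's
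formula
\[
F_N(z)-G_N(z)=\frac1{2\pi\imag}\oint_{\Gamma_{\rho^2}}
\frac{F_N(\xi)}{z-\xi}\,\mathrm{d}\xi,\qquad z\in\C\setminus\scrD_\rho .
\]
On $\Gamma_{\rho^2}$ we have $F_N=\Ordo(\rho^{2N})$, and $|z-\xi|$ is bounded below.
This proves the first estimate. As $F_N=\Ordo(\rho^N)$ on $\Gamma_\rho$, the second
follows by the maximum principle.
\end{proof}

\subsection{The main lemma}

\begin{lem}\label{lem:main}
For $q\in\Pol_N$ and $h=\Lamop_N^{-1}q$, we have
\[
\langle G_N,q\rangle_\omega
=\frac{\overline{h(\infty)}}{N}\int_\T u_N\ds
+\Ordo\big(\e^{-cN}\norm{q}_\omega\big).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:faber}, the formulas \eqref{eq:isom} and \eqref{eq:tele}, and the
Cauchy--Schwarz inequality,
\[
\langle G_N,q\rangle_\omega
=\frac1N\int_\A(Nu_N+\Top u_N)\,\bar h\,|w|^{2N}\Omega\dA
+\Ordo\big(\e^{-cN}\norm{q}_\omega\big).
\]
According to \eqref{eq:key}, the integrand is
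$\partial(w|w|^{2N}\Omega u_N\bar h)$. By Green's formula and the fact that
$\Omega=1$ on $\T$, the integral over $\A$ equals
\[
\int_\T u_N\bar h\ds
-\rho^{2N+2}\int_\T(\Omega u_N\bar h)(\rho\zeta)\ds(\zeta).
\]
The restrictions of $u_N$ and $\bar h$ to $\T$ both belong to $H^2$, so the first
term is the product of their means, that is,
$\overline{h(\infty)}\int_\T u_N\ds$. The second term is
$\Ordo(\rho^N\norm{q}_\omega)$ by Lemma~\ref{lem:point} with $r=\rho$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exp}]
Put $p_N=\pi_N/C_N$ and $q=G_N-p_N$. The leading terms cancel, so
$q\in\Pol_{N-1}$. Hence $q\perp p_N$, and $\Lamop_N^{-1}q$ vanishes at infinity.
Lemma~\ref{lem:main} gives
$\norm{q}_\omega^2=\langle G_N,q\rangle_\omega=\Ordo(\e^{-cN}\norm{q}_\omega)$, so that
\begin{equation}\label{eq:close}
\norm{G_N-p_N}_\omega=\Ordo(\e^{-cN}).
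\end{equation}
Take $r=\e^{-c/2}\in(\rho,1)$. By Lemmas~\ref{lem:point} and~\ref{lem:faber},
\[
\Lamop_N^{-1}p_N-f_N=\Lamop_N^{-1}(G_N-F_N)-\Lamop_N^{-1}q
=\Ordo(r^{-N}\e^{-cN})=\Ordo(\e^{-cN/2})
\]
uniformly on $\{|w|\ge r\}$. This is \eqref{eq:exp}, with
$\calU=\C\setminus\overline{\scrD}_r$ and $B_j=X_j\circ\varphi$. The functions $B_j$
have the required properties by Lemma~\ref{lem:growth}. In view of
\eqref{eq:tail}, discarding the terms with $j>\varkappa$ costs
$\Ordo(N^{-\varkappa-1})$, which gives the expansion in Theorem~\ref{thm:main}.
Lastly, $\overline{\scrD}_r$ is a compact subset of $\scrD$, so for large $N$ the set
$\calU$ contains every $z$ with
$\operatorname{dist}(z,\C\setminus\scrD)\le AN^{-1}\log N$.
\end{proof}

\section{The normalized polynomials}\label{s:L2}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Since $G_N-p_N\perp p_N$, we have $\norm{p_N}_\omega^2=\langle G_N,p_N\rangle_\omega$
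and $\norm{p_N}_\omega\le\norm{G_N}_\omega$. The last norm is $\Ordo(1)$ by
Lemma~\ref{lem:faber}. We apply Lemma~\ref{lem:main} to $q=p_N$, for which
$h(\infty)=1$, and find that
\[
N\norm{p_N}_\omega^2=\int_\T u_N\ds+\Ordo(N\e^{-cN}).
\]
Together with \eqref{eq:tail}, this gives \eqref{eq:norm}. The left-hand side is
real, so each $b_j$ is real by the uniqueness of asymptotic expansions.

Next, $F_N$ is exponentially small on the part of $\scrD\setminus\scrD_\rho$ where
$\chi_0\ne1$. By \eqref{eq:close} and Lemma~\ref{lem:faber}, the norm
$\norm{p_N-\chi_0F_N}_\omega$ is therefore exponentially small as well. By
\eqref{eq:isom} and \eqref{eq:tail},
\[
\Big\lVert\chi_0\Lamop_N\Big(f_N-\sum_{j=0}^\varkappa N^{-j}X_j\Big)\Big\rVert_\omega^2
=\Ordo\Big(N^{-2\varkappa-2}\int_\A|w|^{2N}\dA\Big)=\Ordo(N^{-2\varkappa-3}).
\]
Since $P_N=N^{1/2}D_Np_N$ and $D_N=\Ordo(1)$, the triangle inequality yields
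\eqref{eq:L2}.
\end{proof}

\end{document}
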